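\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\cal K}}
\newcommand{\Rey}{\mathit{Re}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Friction laws for steady flows in rough channels\\ at large Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper is about the friction that rough walls exert on a fluid when inertia is strong. We study the stationary Navier-Stokes equations in a plane channel with irregular, possibly random, no-slip walls. For every solution and every Reynolds number $\Rey\ge1$, we prove that the dissipation exceeds its Poiseuille value by a fixed multiple of the variance of the width over a distance $\Rey$. This yields, as lower bounds, the Borda-Carnot law for the head loss at a change of section, uniformly in the viscosity, and the Forchheimer law and its fractional versions for self-affine walls, with optimal exponents. We also prove that arbitrarily narrow throats, however rare, make the friction superlinear in the flux. Nothing is assumed on separation, symmetry, or the size of the velocity.

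\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The basic question on a rough conduit is how much pressure is needed to drive a given flux through it. For slow flows the answer is linear in the flux. For fast flows, hydraulics relies on nonlinear laws. The Borda-Carnot law says that a sudden expansion, where the mean speed drops from $U_-$ to $U_+$, costs a head proportional to $(U_--U_+)^2$, whatever the viscosity \cite{Batchelor67}. In rough fractures and porous media, one adds to Darcy's law a quadratic term (Forchheimer), or another power of the flux; see for instance \cite{SHG}. These laws rest on experiments, on computations, or on assumptions about the shape of the separated flow.

{\em Our aim is to derive such laws, as lower bounds, for all solutions of the stationary Navier-Stokes equations in a plane channel.} The equations are
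\begin{equation}\label{NS}
\left\{\begin{aligned}
&u\cdot\na u+\na p-\nu\Delta u=0,\quad \dive u=0\quad\mbox{in }\Omega,\\
&u\vert_{\pa\Omega}=0,\qquad \int_{\gamma_l(x)}^{\gamma_u(x)}u_1(x,y)\,dy=1,
\end{aligned}\right.
\end{equation}
where
$$\Omega=\{(x,y)\in\R^2,\ \gamma_l(x)<y<\gamma_u(x)\}.$$
The density and the flux are normalized to one, so that $\Rey=1/\nu$ is the Reynolds number. We write $h=\gamma_u-\gamma_l$ for the width.

The mathematical theory of rough channels is mostly a theory of wall laws. Navier's law was justified by J\"ager and Mikeli\'c \cite{JM} for periodic walls, and by Basson and G\'erard-Varet \cite{BGV} for stationary random walls. It was then quantified and extended in \cite{GV,GVM,HLZ}. These works assume a small flux. The slip length comes from a Stokes problem, and the resulting friction is linear in the flux. For porous media, a cubic correction to Darcy's law is obtained by expansion at small Reynolds number \cite{MA}, and a nonlinear filtration law is justified for small forces in \cite{MPM}.

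Much less is known at large flux. Solutions of \eqref{NS} exist for all $\nu>0$, by a theorem of Lady\v{z}enskaja and Solonnikov \cite{LS}. But it is not known whether they approach the Poiseuille flow in a straight outlet. This is Leray's problem, solved for small flux by Amick \cite{Amick77}; for local uniqueness at any flux, see \cite{GGKRS}. Upper bounds on the friction are given by the background method \cite{CD,Kerswell}, and a lower bound is known at a permeable outflow boundary \cite{YMMV}. For impermeable walls at rest, the only lower bound at large flux that we know of is the principle of Helmholtz and Korteweg: any flow dissipates at least as much as the Stokes flow \cite{Batchelor67}. It does not see inertia.

We prove two main results.
\begin{enumerate}
\item The friction exceeds the Poiseuille value $12\nu/h^3$ by at least $c\nu$ times the variance of $h$ over a distance $\Rey$. At a single change of width, this is the Borda-Carnot law. For a random width with Hurst exponent $H$, it gives a term of order $1+2H$ in the flux. This term is Forchheimer's for $H=1/2$, and is cubic for smooth walls.
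\item In a random channel whose width is not bounded below, the ratio of the friction to the flux tends to infinity with the flux, even if the Stokes resistance is finite.
\end{enumerate}
In particular, a wall law calibrated on the Stokes equations cannot be valid uniformly in the flux.

The difficulty is that an arbitrary solution may contain any number of eddies, in which the velocity is not known to be bounded as $\nu\to0$. So neither a boundary layer expansion nor an Euler limit is available. For the first result, we show that the vorticity is nevertheless bounded on the streamlines that go through the channel. It is then nearly transported over a distance $\Rey$, whereas two Poiseuille flows of different widths have different vorticities. For the second, we show that a flow of moderate dissipation exerts almost no force on the walls, and that such a flow cannot cross a narrow throat.

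Some of our tools are classical. Integration along streamlines goes back to Prandtl and Batchelor \cite{Batchelor56}; see \cite{NPR} for its use with passive scalars, and \cite{GXX} for recent progress on the Prandtl-Batchelor theory. The maximum principles for the vorticity and the Bernoulli function, combined with plane topology, are central in \cite{Amick88,KPR}. The length $\Rey$, and the exponent $1/3$ that appears in proposition \ref{propopt}, are familiar from formal asymptotics \cite{Smith}.

Section \ref{secresults} describes the model and states the results. Section \ref{seccore} contains the vorticity bound. The first result is proved in section \ref{secBC}, and the second in section \ref{secthroat}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the results}\label{secresults}

\subsection{Modeling of the rough channel}

We assume that $\gamma_l<\gamma_u$ are bounded and that $\Omega$ is open. Jumps of the walls are allowed. By a {\em steady flow} we mean a field
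$$u=\na^\perp\psi=(\psi_y,-\psi_x),\qquad \psi\in H^2_{loc}(\R^2),\qquad \psi=0\ \mbox{ for }y\le\gamma_l,\qquad \psi=1\ \mbox{ for }y\ge\gamma_u,$$
that solves the Navier-Stokes equations in $\Omega$. There is no condition at infinity. The function $\psi$ is continuous on $\R^2$ and smooth in $\Omega$. When the walls are Lipschitz and $\inf h>0$, steady flows exist for all $\nu$ \cite{LS}.

Let $\omega=\Delta\psi$ be the vorticity (up to sign), and $B=p+|u|^2/2$ the Bernoulli function. In $\Omega$,
\begin{equation}\label{eqs}
u\cdot\na\omega=\nu\Delta\omega,\qquad \na B=\omega\na\psi+\nu\na^\perp\omega,\qquad \nu\Delta B-u\cdot\na B=\nu\omega^2 .
\end{equation}
Thus $\pm\omega$ and $B$ obey the maximum principle. Note also that the interior of any Jordan curve of $\Omega$ lies in $\Omega$.

The power dissipated per unit length is $\nu d(x)$, where $d(x)=\int|\na u(x,y)|^2dy$. We compare $\psi$ with the local Poiseuille profile
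$$\psi^0=\Psi\Bigl(\frac{y-\gamma_l}{h}\Bigr),\qquad \Psi(t)=3t^2-2t^3 .$$
As $\psi^0$ is cubic in $y$, and $\psi-\psi^0$ vanishes to first order on the walls, we have for almost every $x$
\begin{equation}\label{defe}
e(x):=d(x)-\frac{12}{h(x)^3}=\int_{\gamma_l}^{\gamma_u}\Bigl(|\psi_{yy}-\psi^0_{yy}|^2+2\psi_{xy}^2+\psi_{xx}^2\Bigr)dy\ \ge0 .
\end{equation}
We call $e$ the {\em excess dissipation}.

As in \cite{BGV}, a {\em random channel} is one for which $(\gamma_l,\gamma_u)$ is a measurable stationary process. We assume it ergodic. The {\em structure function} of the width is
$$S(r)=\E\,|h(r)-h(0)|^2 .$$
The {\em friction} of a steady flow is
$$G=\liminf_{R\to\infty}\frac{\nu}{2R}\int_{-R}^Rd(x)\,dx\in(0,+\infty].$$
For periodic flows, the energy identity shows that $G$ is the pressure drop per unit length. The flow is not required to be stationary in law, or to depend measurably on the walls.

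\subsection{Main results}

\subsubsection{The Borda-Carnot and Forchheimer laws}

In this paragraph we assume that
\begin{equation}\label{hyp}
M^{-1}\le h\le M,\qquad 0<\nu\le1,
\end{equation}
and $c>0$ depends only on $M$.

\begin{theorem}\label{thmain}
Every steady flow satisfies, for all $x_0\in\R$,
\begin{equation}\label{main}
\nu\int_{|x-x_0|<2/\nu}e(x)\,dx\ \ge\ c\,\nu^2\iint_{|x-x_0|,\,|x'-x_0|<1/\nu}|h(x)-h(x')|^2\,dx\,dx' .
\end{equation}
\end{theorem}

Applied to a junction between two straight channels, this gives at once:

\begin{corollary}\label{corBC}
Assume that $h=h_\pm$ for $\pm x\ge x_1>0$, and let $U_\pm=1/h_\pm$. For all $\nu\le1/(2x_1)$, every steady flow satisfies
$$\nu\int_{\R}e(x)\,dx\ \ge\ c\,(U_--U_+)^2 .$$
\end{corollary}

The left-hand side is the local head loss of hydraulics, that is, the power dissipated on top of the Poiseuille friction. For the Stokes flow in a Lipschitz junction it is $O(\nu)$. {\em For the Navier-Stokes equations it does not vanish with the viscosity, although the domain is fixed and there is no forcing.} The bound holds for expansions and for contractions, whatever the shape of the junction.

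\begin{theorem}\label{thrandom}
Consider a random channel satisfying \eqref{hyp}. Almost surely, every steady flow satisfies
\begin{equation}\label{random}
G\ \ge\ \nu\Bigl(12\,\E\,h^{-3}+c\sup_{0\le r\le\Rey}S(r)\Bigr).
\end{equation}
\end{theorem}

To read this in physical variables, let $\phi$ be the flux, $\rho$ the density and $\mu$ the dynamic viscosity, so that $\Rey=\rho\phi/\mu$. Suppose that $S(r)\ge s_0r^{2H}$ for $1\le r\le P$. Then, for $1\le\Rey\le P$, the physical friction is at least
$$12\,\E(h^{-3})\,\mu\phi\ +\ c\,s_0\,\mu^{1-2H}\rho^{2H}\phi^{1+2H}.$$
For $H=1/2$, which covers Brownian widths and widths with random jumps, the second term is $cs_0\rho\phi^2$. It has the form of Forchheimer's term and does not depend on $\mu$. For $H=1$ it has the form of the cubic correction of \cite{MA}.

The next statement shows that these exponents cannot be improved. Let $\gamma(x)=\sum_{|k|\le1}\gamma_ke^{ikx}$ be a real trigonometric polynomial of period $P$, and take $\gamma_l=-\eps\gamma/2$, $\gamma_u=1+\eps\gamma/2$.

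\begin{proposition}\label{propopt}
Let $0<\nu\le1$. For $\eps$ small enough, depending on $\nu$ and $\gamma$, there is a periodic steady flow such that
$$\frac1P\int_0^Pe\ \le\ C\eps^2\sum_k|\gamma_k|^2\,\kappa(|k|\Rey)+O(\eps^3),\qquad\kappa(t)=\min\bigl(t^2,\ t^{1/3}\log^2(2+t)\bigr),$$
where $C$ is an absolute constant.
\end{proposition}

For the same channel, theorem \ref{thmain} gives the lower bound $c\,\eps^2\sum|\gamma_k|^2\min(k^2\Rey^2,1)$ for all flows. Take a self-affine spectrum $|\gamma_k|^2=P^{-1}|k|^{-1-2H}$, $k\neq0$, with $1/6<H<1$. Then both bounds are of order $\eps^2\Rey^{2H}$ in the range $1\ll\Rey\le P$.

\subsubsection{Failure of the linear law}

Under \eqref{hyp}, the inertial term of \eqref{random} is at most a constant times the linear one. We now show that narrow throats make inertia dominant. We assume that
\begin{equation}\label{hyp2}
\gamma_l,\gamma_u\ \mbox{ are $K$-Lipschitz},\qquad 0\le\gamma_l<\gamma_u\le1,\qquad 0<\nu\le1,
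\end{equation}
and we set $\sigma=1/300$.

\begin{theorem}\label{ththroat}
There is $c=c(K)>0$ such that every steady flow satisfies, for all $x_0\in\R$ and $L\ge4$,
$$\int_{|x-x_0|<4L}d(x)\,dx\ \ge\ c\,\min\bigl(L\,h(x_0)^{-1/3},\ \Rey^{\sigma}\bigr).$$
\end{theorem}

The point is the factor $L$. In Stokes flow, a throat costs an amount of dissipation that does not depend on $L$. At large Reynolds number, its cost grows with the length of channel around it.

\begin{theorem}\label{thsuper}
Consider a random channel satisfying \eqref{hyp2}, with $\Prob(h(0)<a)>0$ for all $a>0$. There is a function $f$, with $f(\Rey)\to+\infty$ as $\Rey\to+\infty$, such that almost surely every steady flow satisfies
$$G\ \ge\ \nu f(\Rey).$$
If $\Prob(\min_{[0,a^{-\alpha}]}h\le a)\ge1/2$ for some $\alpha>0$ and all small $a$, one can take $f=c\,\Rey^{\sigma/(1+3\alpha)}$.
\end{theorem}

This applies to channels with $\E\,h^{-3}<\infty$. Their Stokes resistance is finite, as one sees by smoothing $\psi^0$ at the scale $h$. We close with two remarks on what is not proved.
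\begin{enumerate}
\item Except for proposition \ref{propopt}, the results are a priori lower bounds. We do not discuss existence when $\inf h=0$. Theorem \ref{ththroat} is local, and applies for instance to periodic channels, where Leray's method gives a solution for each $\nu$.
\item We expect a single short throat, between outlets of equal width, to cause a quadratic loss as well. This would correspond to $\sigma=1$. Our exponents $1/3$ and $\sigma$ are far from those we expect, and we have not tried to optimize them.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The vorticity in the core of the flow}\label{seccore}

In this section we assume \eqref{hyp}, and the constants depend only on $M$. We set
$$L=1/\nu,\qquad \bar e=\nu\int_{-2L}^{2L}e .$$

\subsection{Good sections and the core}

By \eqref{defe}, on almost every vertical section of $\Omega$,
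\begin{equation}\label{section}
\|\psi-\psi^0\|_{L^\infty}+\|\psi_y-\psi^0_y\|_{L^\infty}+\|\psi_x\|_{L^\infty}+\|\omega-\psi^0_{yy}\|_{L^2}\le C\sqrt{e(x)} .
\end{equation}
Call $x$ {\em good} if \eqref{section} holds and $e(x)\le e_0$, and {\em bad} otherwise. We fix $e_0=e_0(M)\le1$ so small that, on a good section, the set $\{1/8\le\psi\le7/8\}$ is an interval on which $\psi_y\ge c$. On such a section we also have $|u|\le C$ and $\|\omega\|_{L^2}\le C$.

We assume that
\begin{equation}\label{small}
\bar e\le e_0/2 .
\end{equation}
Then the bad points of $(-2L,2L)$ have measure at most $L/2$. For $|x|\le2L$, let $\tau(x)$ be $\nu$ times the measure of the good points lying between $x$ and $[-L,L]$. Thus $\tau=0$ on $[-L,L]$ and $\tau(\pm2L)\ge1/2$. Moreover $|\tau'|\le\nu$, and $\tau'=0$ at almost every bad point. For $1/8\le t\le1/4$, let
$${\cal O}_t=\{(x,y),\ t<\psi<1-t,\ \tau(x)<1/2-t\}.$$
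Its closure is a compact subset of $\Omega$.

Let $s\in(1/4,3/4)$ be a regular value of $\psi$. The level set $\{\psi=s\}$ separates the two walls, so it contains an arc going from $x=-2L$ to $x=2L$. This arc meets every good section at its only point where $\psi=s$. Hence all the good sections of ${\cal O}_t$ lie in one connected component of ${\cal O}_t$, which we denote by $\K_t$. These sets decrease with $t$. We call $\K=\K_{1/4}$ the {\em core}.

\begin{proposition}\label{propcore}
Under \eqref{small}, one has $|\omega|\le C$ on $\K$.
\end{proposition}

This includes the bad sections, where the velocity may be large and the flow may be reversed.

\subsection{Proof of proposition \ref{propcore}}

Let $m(t)=1+\sup_{\K_t}|\omega|$, which is finite. We will show that
\begin{equation}\label{iter}
m(t+3\delta)\le C\delta^{-3}m(t)^{2/3}\qquad\mbox{whenever }\ 1/8\le t<t+3\delta\le1/4 .
\end{equation}
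With $t_j=(1+2^{-j})/8$, this gives $m(t_j)\le C8^jm(t_{j+1})^{2/3}$. As $m(t_j)\le m(1/8)<\infty$ for all $j$, iteration yields $m(1/4)\le C$, which is the proposition.

\subsubsection{Enstrophy estimate}

By \eqref{small} and the Poincar\'e inequality in $y$,
\begin{equation}\label{basic}
\nu\int_{|x|<2L}\bigl(|u|^2+|\na u|^2\bigr)\le C .
\end{equation}
Let $g(s)=\min(s_+,1)$ and $\zeta(x)=\min(1,(4-8\tau(x))_+)$. An integration by parts gives
\begin{equation}\label{cube}
\nu\int_{{\cal O}_{1/8}}|u|^3\le\nu\int\zeta\,g'(\psi)|\na\psi|^3=-\nu\int g(\psi)\,\dive\bigl(\zeta|\na\psi|\na\psi\bigr)\le C .
\end{equation}

For a Lipschitz function $\xi$ with compact support in $\Omega$, we multiply the vorticity equation by $\xi^2\omega$ and obtain
\begin{equation}\label{cacc}
\nu\int|\na(\xi\omega)|^2=\int\omega^2\,\xi\,u\cdot\na\xi+\nu\int\omega^2|\na\xi|^2 .
\end{equation}
We take $\xi=1_{\K_t}\chi_1(\psi)\chi_2(\tau(x))$. Here $\chi_1,\chi_2$ are cutoffs with slopes at most $C/\delta$, chosen so that $\xi$ vanishes on $\pa\K_t$ and equals $1$ on $\K_{t+\delta}$. The factor $\chi_1(\psi)$ is constant along streamlines, and $\tau'$ is carried by the good sections. Therefore
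$$|u\cdot\na\xi|\le C\nu/\delta,\qquad|\na\xi|\le C(1+|u|)/\delta .$$
By H\"older's inequality, \eqref{basic} and \eqref{cube},
$$\nu\int_{\K_t}\omega^2|u|^2\le m(t)^{4/3}\Bigl(\nu\int_{\K_t}\omega^2\Bigr)^{1/3}\Bigl(\nu\int_{\K_t}|u|^3\Bigr)^{2/3}\le Cm(t)^{4/3}.$$
Thus \eqref{cacc} gives
\begin{equation}\label{Z}
Z:=\nu\int_{\K_{t+\delta}}|\na\omega|^2\le C\delta^{-2}m(t)^{4/3}.
\end{equation}

\subsubsection{Construction of barriers}

On each side of $[-L,L]$, the good points with $1/2-t-2\delta<\tau<1/2-t-\delta$ have measure $\delta/\nu$. So we can choose two of them, $x_-<-L$ and $x_+>L$, such that the segments $\Sigma_\pm=\K_{t+\delta}\cap\{x=x_\pm\}$ satisfy $\int_{\Sigma_\pm}|\na\omega|^2dy\le Z/\delta$. Let
$$\Lambda=C_1\delta^{-2}(1+\sqrt Z).$$
If $C_1$ is large, then $|\omega|\le\Lambda/2$ on $\Sigma_\pm$. Consider the set
$$\{x_-\le x\le x_+,\quad t+\delta<\psi<t+2\delta,\quad|\omega|<\Lambda\}.$$
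Its trace on $x=x_-$ is an interval. Let $O$ be the connected component that contains this interval. Then $O\subset\K_{t+\delta}$. {\em We claim that $O$ reaches $x=x_+$, if $C_1$ is large enough.}

Suppose it does not. Take $\chi\in C_c^\infty(t+\delta,t+2\delta)$ with $\int\chi=1$, $|\chi|\le C/\delta$ and $|\chi'|\le C/\delta^2$. Take $\eta\in C_c^\infty(-\Lambda,\Lambda)$, equal to $1$ on $[-\Lambda/2,\Lambda/2]$, with $|\eta'|\le C/\Lambda$ and $|\eta''|\le C/\Lambda^2$. The function $w=1_O\,\chi(\psi)\eta(\omega)$ is smooth for $x_-\le x\le x_+$. It vanishes at $x=x_+$, and equals $\chi(\psi)$ at $x=x_-$. Hence
$$\int u\cdot\na w=-\int\chi(\psi)\psi_y(x_-,y)\,dy=-1 .$$
On the other hand, $u\cdot\na w=\nu1_O\,\chi(\psi)\eta'(\omega)\Delta\omega$, and $\eta'(\omega)=0$ on $\Sigma_-$. Integrating by parts and using \eqref{basic}, we get
$$1=\nu\int_O\Bigl(\chi\,\eta''\,|\na\omega|^2+\chi'\eta'\,\na\psi\cdot\na\omega\Bigr)\le\frac{CZ}{\delta\Lambda^2}+\frac{C\sqrt Z}{\delta^2\Lambda}.$$
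This is false for large $C_1$, and the claim follows.

So there is a simple arc $\Gamma_l\subset O$ that joins $\Sigma_-$ to $\Sigma_+$, and meets the lines $x=x_\pm$ only at its ends. In the same way, there is such an arc $\Gamma_u$ on which $1-t-2\delta<\psi<1-t-\delta$ and $|\omega|<\Lambda$. Together with pieces of $\Sigma_\pm$, these arcs form a Jordan curve in $\Omega$. By the maximum principle, $|\omega|\le\Lambda$ inside it.

The connected set $\K_{t+3\delta}$ does not meet this curve. On a good section, its points lie above all points of $\Gamma_l$ and below all points of $\Gamma_u$. It is therefore inside the curve. Hence $m(t+3\delta)\le1+\Lambda$, and \eqref{iter} follows from \eqref{Z}. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Justification of the Borda-Carnot and Forchheimer bounds}\label{secBC}

\subsection{Proof of theorem \ref{thmain}}

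We take $x_0=0$ and keep the notation of section \ref{seccore}. The right-hand side of \eqref{main} is at most $4cM^2$, so we may assume \eqref{small}.

\subsubsection{An almost conserved flux}

Fix $\varphi\in C_c^\infty(1/4,3/4)$ such that
$$\int_0^1\varphi(\Psi)\Psi''=0,\qquad\alpha:=\int_0^1\varphi(\Psi)\Psi''\Psi'\neq0 .$$
This is possible because the two linear forms in $\varphi$ are independent. The function $w=1_\K\,\varphi(\psi)$ is smooth for $|x|\le L$, vanishes near the walls, and satisfies $u\cdot\na w=0$. By \eqref{eqs},
$$\dive\bigl(w\,\omega\,u-\nu w\na\omega+\nu\omega\na w\bigr)=\nu\,\omega\Delta w .$$
After integration in $y$, this reads
\begin{equation}\label{ode}
(J-\nu N')'=\nu Q,
\end{equation}
where
$$J=\int\bigl(w\,\omega\,\psi_y+2\nu\,\omega\,w_x\bigr)dy,\qquad N=\int w\,\omega\,dy,\qquad Q=\int\omega\Delta w\,dy .$$
We claim that, for almost every $|x|<L$,
\begin{equation}\label{JNQ}
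|J-\alpha h^{-2}|+|N|\le C\sqrt e,\qquad|Q|\le C(\sqrt e+e).
\end{equation}
Recall that $\Delta w=\varphi'(\psi)\omega+\varphi''(\psi)|u|^2$ on $\K$.

On a good section, $w=\varphi(\psi)$. By \eqref{section}, we make an error $O(\sqrt e)$ in $J$, $N$ and $Q$ if we replace $(\psi,\psi_y,\psi_x,\omega)$ by $(\psi^0,\psi^0_y,0,\psi^0_{yy})$. Then $J$ becomes $\alpha h^{-2}$ and $N$ becomes $0$. Also, $Q$ becomes $\int\psi^0_{yy}\,\pa_y^2(\varphi(\psi^0))\,dy$, which vanishes since $\psi^0$ is cubic.

On almost every bad section, $e\ge e_0$, so that $|u|\le C\sqrt e$. Moreover $|\omega|\le C$ on the support of $w$, by proposition \ref{propcore}. Hence $|J|+|N|\le C\sqrt e$ and $|Q|\le Ce$. This proves \eqref{JNQ}.

From \eqref{ode} and \eqref{JNQ}, the oscillation of $J-\nu N'$ on $[-L,L]$ is at most $C(\sqrt{\bar e}+\bar e)\le C\sqrt{\bar e}$. So there is a constant $A$ such that
\begin{equation}\label{hA}
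\alpha h^{-2}-A=\nu N'+O\bigl(\sqrt e+\sqrt{\bar e}\,\bigr)\qquad\mbox{on }(-L,L).
\end{equation}

\subsubsection{Conclusion}

We remove the term $\nu N'$ by averaging over unit intervals. As $h$ is not regular, we first replace it by a quantity built from the flow. Let $n(x)=\|\psi_y(x,\cdot)\|_{L^2}$. This function is absolutely continuous. By \eqref{defe} and \eqref{section},
$$|n'|\le\sqrt e,\qquad\bigl|n-(6/(5h))^{1/2}\bigr|\le C\sqrt e .$$
Let $\Theta$ be a Lipschitz function such that $\Theta((6/(5s))^{1/2})=\alpha s^{-2}$ for $M^{-1}\le s\le M$. Then $\theta=\Theta(n)$ satisfies
$$|\theta-\alpha h^{-2}|+|\theta'|\le C\sqrt e .$$
In particular, \eqref{hA} holds with $\theta$ in place of $\alpha h^{-2}$. For $|x|<L$, let $x^*=x+1$ if $x\le0$, and $x^*=x-1$ otherwise. Then $|x^*|\le L$, because $L\ge1$. We integrate between $x$ and $x^*$, and use $|N|\le C\sqrt e$. For almost every $x$, this gives
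$$|\alpha h(x)^{-2}-A|\le C\Bigl(\Bigl|\int_x^{x^*}\sqrt e\,\Bigr|+\sqrt{e(x)}+\sqrt{e(x^*)}+\sqrt{\bar e}\Bigr).$$
Squaring and integrating, we obtain $\nu\int_{-L}^L|\alpha h^{-2}-A|^2\le C\bar e$. Since $\alpha\neq0$ and $h\le M$, inequality \eqref{main} follows. \hfill$\Box$

\subsection{Proof of theorem \ref{thrandom}}

We average \eqref{main} over $x_0\in(-R,R)$ and let $R\to\infty$. The ergodic theorem is applied only to functions of $h$, so the exceptional event does not depend on the flow. We get
$$G-12\nu\,\E\,h^{-3}\ \ge\ c\,\nu^3\iint_{(-L,L)^2}S(x-x')\,dx\,dx'\ \ge\ c\,\nu^2\int_{-L}^LS .$$
For $0\le r\le L$, one has $S(r)\le2S(t)+2S(t-r)$. Averaging over $t\in(0,L)$ gives $S(r)\le4\nu\int_{-L}^LS$, and \eqref{random} follows. \hfill$\Box$

\subsection{Optimality}

We prove proposition \ref{propopt}. We look for a periodic solution such that $\psi(x,1-y)=1-\psi(x,y)$. Let $U=\Psi'=6y(1-y)$. Linearization at $\Psi$ gives, for the frequency $k$, the operator
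$${\cal L}\varphi=(\pa_y^2-k^2)^2\varphi-it\bigl(U(\pa_y^2-k^2)\varphi+12\varphi\bigr),\qquad t=k/\nu,$$
acting on functions that are odd about $y=1/2$. By conjugation, we may take $k\ge0$. The injectivity of ${\cal L}$ in this class is due to Rabier \cite{Rabier}. We need a quantitative form.

Let $\varphi\in H^2_0(0,1)$ be odd, and $F=|\langle{\cal L}\varphi,\varphi\rangle|$. The first nonzero eigenvalue of the Legendre operator $-\pa_y(U\pa_y)$ is $12$, and $\varphi$ has zero mean. So $\int U|\varphi'|^2\ge12\int|\varphi|^2$. The imaginary part of $\langle{\cal L}\varphi,\varphi\rangle$ equals $t\int\bigl(U|\varphi'|^2+k^2U|\varphi|^2-6|\varphi|^2\bigr)$. Taking imaginary and real parts, we find
$$t\int U|\varphi'|^2\le2F,\qquad\|\varphi''\|_{L^2}^2\le F+6t\|\varphi'\|_{L^1}^2 .$$
For $\ell\le1/4$, we split $\|\varphi'\|_{L^1}$ at distance $\ell$ from the endpoints and get
$$\|\varphi'\|_{L^1}^2\le C\log(1/\ell)\int U|\varphi'|^2+C\ell^3\|\varphi''\|_{L^2}^2 .$$
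With $\ell=c(1+t)^{-1/3}$ and $c$ small, it follows that
\begin{equation}\label{OS}
\|\varphi''\|^2_{L^2}\le C\log(2+t)\,F .
\end{equation}

The linearized problem, which is Fredholm of index zero, is thus invertible in H\"older spaces of periodic symmetric functions. We flatten the channel and apply the implicit function theorem. This gives a solution
$$\psi=\Psi+\eps\sum_k\gamma_k\varphi_k(y)e^{ikx}+O(\eps^2)\quad\mbox{in }C^2,$$
where $\varphi_k$ is odd, ${\cal L}\varphi_k=0$, $\varphi_k(0)=0$ and $\varphi_k'(0)=3$. Likewise $\psi^0=\Psi+\eps\gamma\varphi_*+O(\eps^2)$, with $\varphi_*=3y(1-y)(1-2y)$. By \eqref{defe},
$$\frac1P\int_0^Pe=\eps^2\sum_k|\gamma_k|^2\Bigl(\|\varphi_k''-\varphi_*''\|_{L^2}^2+2k^2\|\varphi_k'\|_{L^2}^2+k^4\|\varphi_k\|_{L^2}^2\Bigr)+O(\eps^3).$$

Recall that $k\le\min(1,t)$. If $t\le1$, then $\|{\cal L}\varphi_*\|_{L^2}\le Ct$, and \eqref{OS} gives $\|\varphi_k''-\varphi_*''\|_{L^2}\le Ct$.

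If $t\ge1$, let $\tilde\varphi$ be $\varphi_*$ cut off symmetrically at distance $\ell$ from the endpoints, and let $\varphi=\varphi_k-\tilde\varphi$. We have $\|\tilde\varphi''\|_{L^2}\le C\ell^{-1/2}$ and $|U\tilde\varphi''|\le C$. On the support of $\tilde\varphi$, $|\varphi|\le\ell^{3/2}\|\varphi''\|_{L^2}$. Hence
$$F\le C(\ell^{-1/2}+t\ell^{5/2})\|\varphi''\|_{L^2}\le Ct^{1/6}\|\varphi''\|_{L^2}.$$
By \eqref{OS}, $\|\varphi_k''\|_{L^2}^2\le Ct^{1/3}\log^2(2+t)$. In both cases, the bracket in the sum is at most $C\kappa(t)$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flow through a narrow throat}\label{secthroat}

We now assume \eqref{hyp2}, and the constants depend only on $K$. The length $L$ is that of theorem \ref{ththroat}. We take $x_0=0$ and set
$$a=h(0),\qquad D=\int_{-4L}^{4L}d,\qquad\bar D=D/L .$$
Since $d\ge12h^{-3}$ and $h$ is Lipschitz, we have $D\ge96L$, and $h\ge cD^{-1/2}$ on $[-3L,3L]$. So theorem \ref{ththroat} is trivial unless $a$ is small, in which case $D$ is large. We may also assume that
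$$\nu\le D^{-300},$$
and we must prove that $\bar D\ge ca^{-1/3}$.

\subsection{The walls exert almost no force}

We use three small parameters and two families of sets:
\begin{gather*}
q=D^{-4},\qquad r=D^{-10},\qquad\lambda=D^{-11},\\
T_s=\{|x|<3L,\ \dist(\psi,\{0,1\})\le s\},\qquad\Omega_s=\{|x|<3L,\ \gamma_l+s<y<\gamma_u-s\}.
\end{gather*}
By the Poincar\'e and Sobolev inequalities, $\|u\|_{L^2}^2+\|u\|_{L^4}^2\le CD$ on $\{|x|<4L\}$. Hence $\psi$ is $\frac12$-H\"older there, with constant $C\sqrt D$. In particular, for $|x|<3L$, {\em all points outside $\Omega_{3r}$ belong to $T_q$}.

\begin{lemma}\label{lemforce}
For $0<s<1/4$, and for all $\zeta\in C^2$ supported in $\{|x|<3L\}$,
\begin{align}
\int_{T_s}|\omega||u|&\le C\sqrt s\,D,\label{thin}\\
\Bigl|\int\omega\,u\cdot\na\zeta\Bigr|&\le CD^{-58}\|\zeta\|_{C^2},\label{force}\\
\nu\|\na\omega\|_{L^2(\Omega_r)}&\le CD^{-90}.\label{grad}
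\end{align}
\end{lemma}

Note that $\zeta$ need not vanish on the walls. So \eqref{force} says that $u$, extended by zero, nearly solves the Euler equations across the walls.

\medskip
\noindent\textit{Proof.} Let $g$ be the primitive, vanishing at $0$, of the indicator function of $\{\dist(\cdot,\{0,1\})\le s\}$. Then $|g|\le4s$. With a cutoff $\xi(x)$ between $3L$ and $4L$,
$$\int_{T_s}|u|^2\le\int\xi\,g'(\psi)|\na\psi|^2=-\int g(\psi)\,(\xi\omega+\xi'\psi_x)\le CsD .$$
This gives \eqref{thin}.

Next, take $s=\nu^{2/5}$. Let $\chi$ vanish within $s/2$ of $\{0,1\}$, and equal $1$ at distance more than $s$. The function $\chi(\psi)\zeta$ has compact support in $\Omega$, and $u\cdot\na\chi(\psi)=0$. So the vorticity equation gives
$$\int\omega\,u\cdot\na\zeta=\int(1-\chi(\psi))\,\omega\,u\cdot\na\zeta-\nu\int\omega\,\Delta\bigl(\chi(\psi)\zeta\bigr).$$
By \eqref{thin}, the right-hand side is bounded by
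$$C\Bigl(\sqrt s\,D+\nu s^{-2}\int_{|x|<3L}|\omega|\bigl(1+|u|^2+|\omega|\bigr)\Bigr)\|\zeta\|_{C^2}\le C\nu^{1/5}D^{3/2}\|\zeta\|_{C^2}.$$
This proves \eqref{force}.

Finally, use \eqref{cacc} with $\xi=1$ on $\Omega_r$, $\xi$ supported in $\Omega\cap\{|x|<4L\}$, and $|\na\xi|\le C/r$. Let $Y=\int|\na(\xi\omega)|^2$. Lady\v{z}enskaja's inequality gives $\|\xi\omega\|_{L^4}\le C(DY)^{1/4}$. Therefore
$$\nu Y\le Cr^{-1}D^{5/4}Y^{1/4}+C\nu r^{-2}D .$$
It follows that $\nu\sqrt Y\le C\nu^{1/3}D^{5/6}r^{-2/3}+C\nu D^{1/2}r^{-1}$, which implies \eqref{grad}. \hfill$\Box$

\subsection{An upper bound on the Bernoulli function}

Let $\varrho$ be a standard mollifier, supported in the disc of radius $\lambda$. We define a substitute for $B$, which makes sense across the walls:
$$b=\varrho*\tilde B,\qquad\tilde B(x,y)=\int_{-\infty}^y(\omega\psi_y)(x,y')\,dy' .$$
Note that $\tilde B=0$ below $\Omega$, and that $|\tilde B(x,y)|\le Cd(x)$.

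\begin{lemma}\label{lemb}
For $|x|<5L/2$,
\begin{equation}\label{gradb}
\na b=\varrho*(\omega\na\psi)+O(D^{-25}),\qquad\mbox{and}\qquad|b|\le CD/L^2\quad\mbox{if }y\ge5/4 .
\end{equation}
Moreover, for some constant $C_2$,
\begin{equation}\label{upperb}
\int_{|x|<L,\ y<2}(b-C_2\bar D)_+\le C/D .
\end{equation}
\end{lemma}

\noindent\textit{Proof.} {\bf Step 1: proof of \eqref{gradb}.} By definition, $b_y=\varrho*(\omega\psi_y)$. Fix a point $z$, and let $\zeta$ be the primitive in $y$ of $-\varrho(z-\cdot)$ that vanishes for large $y$. Then $\|\zeta\|_{C^2}\le C\lambda^{-3}$, and an integration by parts gives
$$b_x(z)-\varrho*(\omega\psi_x)(z)=-\int\omega\,u\cdot\na\zeta .$$
The first estimate follows from \eqref{force}.

For $y\ge5/4$, $b$ is a function $b_\infty(x)$, with $|b_\infty'|\le CD^{-25}$. It is a mollification of
$$\int\omega\psi_y\,dy=\frac{d}{dx}\int\psi_x\psi_y\,dy .$$
So its average against a smooth bump of width $L$ is $O(D/L^2)$. As $L\le D$, the second estimate follows.

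\smallskip
{\bf Step 2: comparison with $B$.} By \eqref{eqs}, \eqref{grad} and \eqref{gradb}, we have $\na(b-\varrho*B)=O(D^{-25})$ on $\Omega_{2r}\cap\{|x|<5L/2\}$. We normalize the pressure so that $|b-\varrho*B|\le CD^{-24}$ there. Since $\|\na B\|_{L^1(\Omega_r)}\le CD$, we get
\begin{equation}\label{Bb}
\|B-b\|_{L^1(\Omega_{2r}\cap\{|x|<2L\})}\le C\lambda D=CD^{-10}.
\end{equation}
The sections of $\Omega_{2r}$ have length at least $cD^{-1/2}$. From \eqref{Bb} and the bounds on $\tilde B$ and $\na B$, the supremum of $|B|$ over a section of $\Omega_{2r}$ has integral at most $CD$ on $(-2L,2L)$. So we can choose $x_\pm$, with $3L/2<\pm x_\pm<2L$, such that
\begin{equation}\label{ends}
|B|\le C\bar D\quad\mbox{on }\Omega_{2r}\cap\{x=x_\pm\}.
\end{equation}

\smallskip
{\bf Step 3: the maximum principle.} We work in the slab $x_-\le x\le x_+$. For $q<s<2q$, the set ${\cal C}=\{\dist(\psi,\{0,1\})=s\}$ lies in $\Omega_{2r}$. By Sard's theorem and the coarea formula, we can choose $s$ so that ${\cal C}$ is a regular level set, transverse to the two sides of the slab, and
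$$\nu\int_{\cal C}|\na\omega|\le\frac{C\nu}q\int_{\Omega_{2r}}|\na\omega||u|\le1 .$$
Thus ${\cal C}$ is a finite union of closed curves and of arcs with ends on the sides. Since $\psi$ is constant on each of them, \eqref{eqs} shows that the total variation of $B$ along ${\cal C}$ is at most $1$.

Each component of $\{\dist(\psi,\{0,1\})>s\}$ in the slab has a Jordan curve as its outer boundary. Call {\em cell} the closed region bounded by such a curve. Cells are nested or disjoint, and outside them we are in $T_{2q}$. On a cell, $B$ is bounded above by its maximum on the boundary. There are two kinds of cells.
\begin{itemize}
\item A cell of the first kind touches a side. Its boundary is made of arcs of ${\cal C}$ and of pieces of the sides. By \eqref{ends}, $B\le C\bar D$ on it.
\item A cell of the second kind is bounded by a closed curve of ${\cal C}$.
\end{itemize}
Every vertical section meets a cell of the first kind, because a streamline with $\psi$ close to $1/2$ crosses the slab.

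From a point $(x,y)\in\Omega_{2r}$, move vertically to the nearest cell of the first kind. When the segment meets a maximal cell of the second kind, replace its part between the first entry and the last exit by an arc of the boundary of that cell. If $(x,y)$ is itself in such a cell, start from a boundary point where $B$ is maximal. The resulting path consists of disjoint arcs of ${\cal C}$, and of vertical segments in $T_{2q}\cap\Omega_{2r}$. Hence
$$B(x,y)\le C\bar D+\int1_{T_{2q}\cap\Omega_{2r}}|B_y|(x,y')\,dy' .$$
By \eqref{eqs}, \eqref{thin} and \eqref{grad}, the last term has integral $O(1/D)$ in $x$. Together with \eqref{Bb}, this proves the part of \eqref{upperb} that lies in $\Omega_{2r}$.

Below $\Omega_{2r}$ we compare $b$ with $0$, and above it with $b_\infty$, by integrating $b_y=\varrho*(\omega\psi_y)$ vertically. After integration in $x$, the error is at most $\int_{T_q}|\omega||u|\le C/D$. This completes the proof. \hfill$\Box$

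\subsection{Proof of theorem \ref{ththroat}}

We write $z=x+iy$, $\pa=\frac12(\pa_x-i\pa_y)$ and $\bar\pa=\frac12(\pa_x+i\pa_y)$. The vector field
$$\omega\na\psi=-\dive\bigl(u\otimes u-\tfrac12|u|^2I\bigr),$$
viewed as a complex number, equals $-\pa\bigl((u_1+iu_2)^2\bigr)$. Let $\xi=\xi_1(x)\xi_2(y)$. Here $\xi_1\in C_c^\infty(-L,L)$ equals $1$ on $[-L/2,L/2]$, with $|\xi_1'|\le C/L$. The function $\xi_2$ equals $1$ for $y\le5/4$ and $0$ for $y\ge3/2$. Set
$$\beta=\xi\,b,\qquad W=\xi\,\bigl(\varrho*(u_1+iu_2)^2\bigr),\qquad F=2\bar\pa\beta+\pa W .$$
These functions are smooth and compactly supported, and $\beta$ is real. They vanish for $y<\gamma_l(x)-(1+K)\lambda$. By \eqref{gradb},
\begin{equation}\label{F}
\|F\|_{L^1}\le C\bar D .
\end{equation}

\subsubsection{Holomorphic test functions}

We first turn the one-sided bound \eqref{upperb} into a bound on $|\beta|$. Let $z_0$ be either the point $z_*=i(\gamma_l(0)-a)$, just below the throat, or a point $t-i/2$ with $t\in\R$. In both cases, the vertical half-line below $z_0$ stays at distance at least $ca$ from the supports of $\beta$ and $W$. On the strip $|\mathrm{Im}(z-z_0)|<3$, slit along this half-line, let $g$ be a holomorphic primitive of
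$$g'(z)=\Bigl(\frac{i}{\sinh((z-z_0)/2)}\Bigr)^{1/3},$$
with the principal cube root. This is well defined, since the quantity in brackets is never a negative real number on the slit strip. We have $\mathrm{Re}\,g'\ge|g'|/2$. The function $g'$ decays exponentially in $x$. So $\int|g'|\le C$, and we can choose $g$ with $|g|\le C$. On the support of $\beta$, $|g'|\le Ca^{-1/3}\le CD$.

We multiply $F$ by $\bar g$ and integrate by parts. The term in $W$ disappears, and
$$2\int\beta\,\mathrm{Re}\,g'=-\mathrm{Re}\int F\bar g .$$
Since $|\beta|=2\beta_+-\beta$, the bounds \eqref{upperb} and \eqref{F} give
$$\int|\beta||g'|\le4\int\beta_+|g'|+C\|F\|_{L^1}\le C\bar D .$$
The choice $z_0=t-i/2$ shows that $\int_{|x-t|<1}|\beta|\le C\bar D$ for all $t$. Combining this with the choice $z_0=z_*$, we obtain
\begin{equation}\label{weighted}
\int_{|z-z_*|<1}\frac{|\beta|}{|z-z_*|^{1/3}}+\int_{|z-z_*|>1}\frac{|\beta|}{|z-z_*|^{2}}\le C\bar D .
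\end{equation}

\subsubsection{The flux through the throat}

Let ${\cal B}$ be the disc of center $z_*$ and radius $(4+2K)a$. It contains all the sections of $\Omega$ with $|x|<a$. The flux condition thus gives $\int_{\cal B}|u|\ge2a$. On ${\cal B}$ we have $\xi=1$, and
$$\|W-(u_1+iu_2)^2\|_{L^1({\cal B})}\le C\lambda D .$$
As $D$ is large, it follows that
\begin{equation}\label{lower}
\int_{\cal B}|W|^{1/2}\ge a .
\end{equation}

On the other hand, solving $\pa W=F-2\bar\pa\beta$ gives
$$W=\frac1{\pi\bar z}*F+2\,{\cal S}\beta,\qquad{\cal S}\beta=\mathrm{p.v.}\,\frac1{\pi\bar z^2}*\beta .$$
The operator ${\cal S}$ is, up to conjugation and sign, the Beurling transform. It maps $L^1$ to weak $L^1$ \cite[chapter II]{Stein}. Hence $\int_{\cal B}|{\cal S}v|^{1/2}\le C|{\cal B}|^{1/2}\|v\|_{L^1}^{1/2}$ for all $v\in L^1$.

Write $\beta=\beta_1+\beta_2$, where $\beta_1$ is the restriction of $\beta$ to the doubled disc $2{\cal B}$. By \eqref{weighted} and \eqref{F},
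$$\|\beta_1\|_{L^1}\le Ca^{1/3}\bar D,\qquad\sup_{\cal B}|{\cal S}\beta_2|\le Ca^{-5/3}\bar D,\qquad\Bigl\|\frac1{\bar z}*F\Bigr\|_{L^1({\cal B})}\le Ca\bar D .$$
Each of the three terms therefore contributes at most $Ca^{7/6}\bar D^{1/2}$ to $\int_{\cal B}|W|^{1/2}$. Comparing with \eqref{lower}, we get $\bar D\ge ca^{-1/3}$. \hfill$\Box$

\subsection{Proof of theorem \ref{thsuper}}

Let $a>0$. By ergodicity, $\Prob(\min_{[0,L]}h\le a)\to1$ as $L\to\infty$. Choose $L(a)\ge4$ such that this probability is at least $1/2$. Whenever $\min_{[x,x+L]}h\le a$, theorem \ref{ththroat} gives
$$\int_{x-4L}^{x+5L}d\ \ge\ c\,\min\bigl(La^{-1/3},\ \Rey^\sigma\bigr).$$
We average over $x$ and apply the ergodic theorem to the walls. Almost surely, every steady flow satisfies
$$\frac G\nu\ \ge\ c\,\min\Bigl(a^{-1/3},\ \frac{\Rey^\sigma}{L(a)}\Bigr).$$
Define $f(\Rey)$ as the supremum of the right-hand side over rational $a$. It tends to infinity with $\Rey$. If $L(a)=a^{-\alpha}$, the choice $a^{-\alpha-1/3}\approx\Rey^\sigma$ gives $f\ge c\,\Rey^{\sigma/(1+3\alpha)}$. \hfill$\Box$

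%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
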